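# A short proof of the approximation scheme for Subset TSP in low highway dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldmann and Filtser proved that Subset TSP has a polynomial-time approximation scheme in graphs of bounded highway dimension, by a reduction to doubling metrics. We give a simpler reduction. A greedy rule, which never looks at hubs, partitions the terminals into doubling sets. The analysis reroutes each edge of one optimal tour at most once. It also removes a factor $1/\varepsilon$ from the top exponent of the running time, and it covers the original definition of highway dimension.

## 1. The theorem

Let $G$ be a connected graph with nonnegative edge weights, vertex set $V$ of size $n$, shortest-path distance $d$, and closed balls $B(v,r)$. For $S\subseteq V$, let $\tau(S)$ be the minimum length of a closed walk visiting $S$. Given terminals $K\subseteq V$, *Subset TSP* asks for such a walk for $K$. Put $\mathrm{OPT}=\tau(K)$.

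**Definition [6].** The graph $G$ has *highway dimension* $h(\cdot)$ if, for all $\varepsilon\ge0$, $r>0$ and $v\in V$, there is a set $H(v,r)$ of at most $h(\varepsilon)$ vertices with the following property. Let $B=B(v,(4+8\varepsilon)r)$, and let $u,z\in B$ satisfy $d(u,z)>r$. If $G[B]$ contains a $u$–$z$ path of length at most $(1+\varepsilon)d(u,z)$, then it contains such a path that meets $H(v,r)$.

By the convention of [6], the graph comes with a polynomial-time algorithm that computes these sets.

**Theorem.** Let $0\le\varepsilon\le\frac16$, and let $h=h(\varepsilon)<\infty$ be given.

**(a)** For every $\eta\in(0,\frac12]$, a $(1+\varepsilon+\eta)$-approximation to Subset TSP can be computed in time $2^{2^{O(\log^2(h/\eta))}}n^{O(1)}$, without access to the sets $H(v,r)$.

**(b)** If $\varepsilon>0$, then under the convention above a $(1+\varepsilon)$-approximation can be computed in time $2^{2^{O(\log^2(h/\varepsilon))}}n^{O(1)}$.

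### Previous results

Abraham, Fiat, Goldberg and Werneck [1] defined highway dimension using exact shortest paths in balls of radius $4r$. For balls of radius $cr$ with $c>4$, Feldmann, Fung, Könemann and Post [7] gave a quasi-polynomial approximation scheme for TSP. Disser, Feldmann, Klimm and Könemann [5] gave an FPTAS for highway dimension 1.

The best previous result is the main theorem of Feldmann and Filtser [6]. It is statement (b) with running time
$$2^{2^{O(\varepsilon^{-1}\log^2(h(\varepsilon)/\varepsilon))}}n^{O(1)}.$$
We know of no other proof of it.

### What is new

The main contribution is the proof. The proof in [6] uses a hub hierarchy, a net hierarchy, two normal forms for tours, an auxiliary metric for each "town", and an induction comparing the optima of successive instances. We need none of these. The statement also improves in three ways.

* The factor $\varepsilon^{-1}$ disappears from the top exponent.
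* Part (a) needs no algorithm for finding hubs. With $\varepsilon=0$, it gives a PTAS under the original definition of [1], whereas [6, 7] need $c>4$.
* The analysis in [6] gives ratio $1+1350\varepsilon$ in terms of $h(\varepsilon)$ and then rescales $\varepsilon$, which changes the argument of $h$. Part (a), proved in Sections 2–4, already implies that guarantee. Section 5 obtains (b) with the same $\varepsilon$ in the ratio and in $h$.

Several ideas are inherited. Cutting off a region that is expensive enough to pay for patching comes from Bartal, Gottlieb and Krauthgamer [3], and was applied to many separated clusters in [6]. Lemma 1 combines an exchange argument of [1] with a counting argument of [6, 7]. The two cases in Lemma 2 adapt the town/sprawl dichotomy of [7]. Components of threshold graphs were used in [5]. We prove everything we use, apart from the following two results.

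**Doubling TSP (Banerjee, Bartal, Gottlieb and Hovav [2]).** Suppose every ball of an $m$-point metric can be covered by $2^k$ balls of half the radius, that is, the doubling dimension is at most $k$. Then a $(1+\delta)$-approximate tour can be computed in time $2^{(k/\delta)^{O(k)}}m+(1/\delta)^{O(k)}m\log m$.

This is the same black box as in [6], and it is our only source of randomness. Repeating each call $O(\log n)$ times and keeping the best tour makes all calls succeed with high probability.

**Christofides' algorithm [4].** For $Y\subseteq V$, a tour of $Y$ of length at most $\mathrm{MST}(Y)+\tau(Y)/2$ can be computed in polynomial time. Here $\mathrm{MST}(Y)$ is the weight of a minimum spanning tree of $(Y,d)$. We use this only for (b).

## 2. One hub for each pair

We may assume that $|K|\ge2$ and that distinct terminals have positive distance. From now on, walks are in the complete graph on $V$ with lengths $d$, and $d(W)$ is the length of a walk or edge $W$.

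A vertex $x$ *serves* a pair $uz$ if $d(u,x)+d(x,z)\le(1+\varepsilon)d(u,z)$. Adding the inequality $d(u,x)-d(x,z)\le d(u,z)$, and arguing symmetrically for $z$, gives
$$d(u,x),\ d(z,x)\le\tfrac{13}{12}\,d(u,z).\tag{1}$$

Every vertex of a shortest $u$–$z$ path is within $\frac12\big(d(v,u)+d(u,z)+d(z,v)\big)$ of $v$. The definition therefore gives:

> **(H)** If $d(u,z)>r$ and $d(v,u)+d(u,z)+d(z,v)\le8r$, then some vertex of $H(v,r)$ serves $uz$.

Put $\beta=21/20$. A *scale* is an integer power of $\beta$. A pair $uz$ of terminals *has scale $s$* if $s<d(u,z)\le\beta s$. It is *near $v$* if one of its ends is within $\frac{11}4d(u,z)$ of $v$.

**Lemma 1.** Each pair $e$ of distinct terminals can be assigned a *hub* $x_e$ that serves it, so that for every $v\in V$ and every scale $s$, the pairs of scale $s$ near $v$ have at most $h^2$ distinct hubs. Given an algorithm for the sets $H(v,r)$, this takes polynomial time.

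*Proof.* Fix $s$ and start with $X=V$, which serves all pairs of scale $s$. While some ball $B(y,2s)$ contains more than $h$ points of $X$, replace those points by $H(y,s)$. If a removed point served a pair $uz$ of scale $s$, then
$$d(y,u)+d(u,z)+d(z,y)\le4s+(2+\varepsilon)\beta s\le8s,$$
so $uz$ is still served, by (H). Each step shrinks $X$. When the process stops, choose the hubs of scale $s$ from $X$.

Now let $e=uz$ have scale $s$ and be near $v$. Then
$$d(v,u)+d(u,z)+d(z,v)\le2\big(\tfrac{11}4+1\big)\beta s\le 8s,$$
so some $y\in H(v,s)$ serves $e$. The closed walk $u,x_e,z,y,u$ has length at most $2(1+\varepsilon)\beta s\le4s$, so $x_e\in B(y,2s)$. There are at most $h$ choices of $y$, and each ball $B(y,2s)$ contains at most $h$ points of $X$. ∎

## 3. Partitioning the terminals

Fix $0<\delta\le1/1000$ and put $q=\lceil420h^2/\delta^3\rceil$. An *$r$-cluster* is a connected component of the graph on $K$ that joins terminals at distance at most $r$.

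> **Algorithm.** Start with the single part $K$. For each scale $r$, in decreasing order, repeat the following as long as possible.
>
> Find a part $S$ and a vertex $v$ such that more than $q$ of the $r$-clusters lie inside $S\cap B(v,\frac{11}4r)$. Let $A$ be the union of exactly $q$ of them, and split $S$ into $A$ and $S\setminus A$. Add an edge, called a *link*, from a terminal of $A$ to a terminal of one of the unchosen clusters in this ball.

Call $A$ a *group*, and record $r_A=r$ and $v_A=v$. Its link has length at most $\frac{11}2r_A$. Since the two sides of each split are linked, the links always connect all the parts.

A split at scale $r$ requires two terminals at a distance in $(r,\frac{11}2r]$. So only $O(n^2)$ scales need processing, and the algorithm takes polynomial time. Clusters become finer as $r$ decreases, so throughout round $r$ every part is a union of $r$-clusters.

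The final parts are the nodes of a rooted tree $T$: at each split, $S\setminus A$ keeps the node of $S$, and $A$ becomes a new child. Label the new tree edge $A$. In the final tree, the parts below this edge have union $A$.

A group consists of only $q$ clusters, so it is not split in the round that creates it. Hence scales strictly decrease down $T$. Since $\sum_{j\ge0}\beta^{-j}=21$, for every terminal $u$ and every $t>0$ we have
$$\sum_{A\ni u,\ r_A<t}r_A\le21t.\tag{2}$$

**Lemma 2.** Every final part $P$ has doubling dimension $O(\log(h/\delta))$.

*Proof.* We claim that, for every $v\in V$ and every scale $r$, the set $P\cap B(v,2r)$ can be covered by $q+O(h^2)$ balls of radius $2r/\beta$ with centres in $V$. Consider a point $u$ of this set.

*Case 1: some terminal $z$ satisfies $\frac34r<d(u,z)\le\frac74r$.* Then $uz$ is near $v$ and has one of $O(1)$ scales. By Lemma 1, such pairs have $O(h^2)$ hubs in total. By (1), $u$ is within $\frac{13}{12}\cdot\frac74r\le2r/\beta$ of one of them.

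*Case 2: there is no such terminal.* Steps of length at most $r$ cannot jump this gap, so the $r$-cluster of $u$ lies in $B(u,\frac34r)\subseteq B(v,\frac{11}4r)$. By the stopping rule of round $r$, at most $q$ such clusters meet $P$. One ball covers each of them.

This proves the claim. Given a radius $\rho>0$, choose a scale $r$ with $\rho\le2r<\beta\rho$ and iterate the claim 30 times. Since $\beta^{29}>4$, this covers $P\cap B(v,\rho)$ by $(q+O(h^2))^{30}$ balls of radius $\rho/4$. Recentring those that meet $P$ at points of $P$ gives radius $\rho/2$. ∎

A pair $e$ of terminals *crosses* a group $A$ if exactly one of its ends is in $A$. Put $R_A=r_A/\delta$. A crossing pair is *short for $A$* if $d(e)\le R_A$. Let $X_A$ be the set of hubs of the pairs that are short for $A$. By (1), each such hub is within $2R_A$ of both ends of its pair, and hence within $3R_A$ of $v_A$.

Fix an optimal tour $C$, viewed as a cyclic ordering of $K$.

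**Lemma 3.** We have $\sum_Ar_A\le21\,\mathrm{OPT}/q$ and $\sum_A|X_A|R_A\le\delta\,\mathrm{OPT}$.

*Proof.* Each of the $q$ clusters forming $A$ is left by an edge $u\to z$ of $C$, and $d(u,z)>r_A$. Charge $r_A$ to this edge. By (2), each edge is charged at most 21 times its length. This gives the first bound.

A pair crossing $A$ is longer than $r_A$ and has an end in $B(v_A,\frac{11}4r_A)$, so it is near $v_A$. If it is short for $A$, its scale lies in $[r_A,R_A)$. There are at most $20/\delta$ such scales, because $\beta^j\ge1+j/20$. Lemma 1 gives $|X_A|\le20h^2/\delta$, so
$$\sum_A|X_A|R_A\le\frac{20h^2}{\delta^2}\cdot\frac{21\,\mathrm{OPT}}q\le\delta\,\mathrm{OPT}.\qquad∎$$

## 4. The parts can be toured separately

Call an edge of $C$ *marked* if it is short for some group, and let $L\le\mathrm{OPT}$ be the total length of the marked edges. Replace each marked edge $e=uz$ by the two steps $u,x_e,z$. The resulting closed walk $W$ satisfies
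$$d(W)\le\mathrm{OPT}+\varepsilon L.$$

**Lemma 4.** The final parts satisfy $\sum_P\tau(P)\le d(W)+480\,\delta\,\mathrm{OPT}$.

*Proof.* **Portals.** For an edge $e$ of $C$ crossing $A$, define its *portal for $A$* to be $x_e$ if $e$ is short for $A$, and the end of $e$ in $A$ otherwise. Let $F_A$ be the star joining $v_A$ to each distinct portal for $A$, and let $d(F_A)$ be its total length.

Portals of the first kind contribute at most $3|X_A|R_A$ to $d(F_A)$. A portal of the second kind contributes at most $\frac{11}4r_A$, and arises only when $r_A<\delta\,d(e)$. By Lemma 3, and by (2) at both ends of each edge,
$$\sum_Ad(F_A)\le3\delta\,\mathrm{OPT}+\sum_{e\in C}2\cdot\tfrac{11}4\cdot21\,\delta\,d(e)\le120\,\delta\,\mathrm{OPT}.\tag{3}$$

**Dividing $W$ among the parts.** Let $e=uz$ be an edge of $C$. The path in $T$ from the part of $u$ to the part of $z$ is labelled by exactly the groups that $e$ crosses. Those containing $u$ come first, in increasing order of scale. Those containing $z$ follow, in decreasing order. Since $e$ is short for such a group exactly when $r_A\ge\delta\,d(e)$, its portals along this path read
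$$u,\dots,u,\ x_e,\dots,x_e,\ z,\dots,z,$$
where blocks may be empty.

So while $W$ travels from $u$ to $z$, we can move a token along this path of $T$, crossing each tree edge $A$ instantaneously while $W$ stands at the portal for $A$. Do this around the whole tour. Each terminal is then visited at a moment when the token is at its part. Let $\ell_P$ be the length travelled while the token is at $P$. Then $\sum_P\ell_P=d(W)$.

**Patching.** Fix $P$, and start at a moment when the token is at $P$. Whenever the token leaves $P$ through a tree edge $A$, it next returns through the same edge, because $T$ is a tree. The departure and the return happen at portals $p,p'$ for $A$. Replace the portion of $W$ between them by $p,v_A,p'$.

We obtain a closed walk visiting $P$. It consists of steps of total length $\ell_P$ and copies of edges of the stars $F_A$, for tree edges $A$ incident with $P$. While a star edge has at least three copies, delete two. The multigraph stays connected and all degrees stay even, so it has an Euler tour. Thus
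$$\tau(P)\le\ell_P+2\sum_{A\text{ incident with }P}d(F_A).$$
Each tree edge is incident with two parts. Summing over $P$ and applying (3) proves the lemma. ∎

**Proof of Theorem (a).** Run the partitioning algorithm, and compute a $(1+\delta)$-approximate tour of each part using [2]. By Lemma 2, the dimension is $k=O(\log(h/\delta))$, so the total time is
$$2^{(k/\delta)^{O(k)}}n^{O(1)}=2^{2^{O(\log^2(h/\delta))}}n^{O(1)}.$$

These tours, together with two copies of each link, form a connected multigraph on $K$ with even degrees. Let $C_1$ be an Euler tour of it. By Lemmas 3 and 4,
$$d(C_1)\le(1+\delta)\sum_P\tau(P)+11\sum_Ar_A\le\mathrm{OPT}+\varepsilon L+500\,\delta\,\mathrm{OPT}.\tag{4}$$
Take $\delta=\eta/500$. Hubs were used only in the analysis. ∎

## 5. Ratio exactly $1+\varepsilon$

For small $\delta$, the bound (4) exceeds $(1+\varepsilon)\mathrm{OPT}$ only when $L$ is close to $\mathrm{OPT}$. In that case the hubs provide a cheap spanning tree, and Christofides' algorithm does better.

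Compute the hubs of Lemma 1. Put $Z=\bigcup_AX_A$ and $Y=K\cup Z$, and let $C_2$ be the Christofides tour of $Y$. The sets $X_A$ do not depend on $C$, so this takes polynomial time.

**Lemma 5.** We have $d(C_2)\le\frac32\mathrm{OPT}-\frac{1-\varepsilon}2L+4\delta\,\mathrm{OPT}$.

*Proof.* For $x\in Z$, let $b_x=2\max\{R_A:x\in X_A\}$. Lemma 3 gives $\sum_xb_x\le2\delta\,\mathrm{OPT}$. Each $x\in Z$ is within $b_x$ of a terminal, so $\tau(Y)\le(1+4\delta)\mathrm{OPT}$. Also, if $e=uz$ is marked, then $x_e\in Z$ and both steps $ux_e$, $x_ez$ have length at most $b_{x_e}$.

The steps replacing marked edges have total length at most $(1+\varepsilon)L$. Orient $W$ so that the steps $u\to x_e$ into the inserted hubs carry at most half of this length, and let $W$ start and end at a terminal $t$.

For each vertex of $W$ other than $t$, keep the step that follows its last occurrence. This step leads to a vertex whose last occurrence is later, so the kept steps connect every vertex of $W$ to $t$. (This is the standard last-exit tree.) For each hub $x$, we keep at most one step of the form $x_e\to z$ with $x_e=x$. Join each $x\in Z$ not on $W$ to a nearest terminal. This shows that
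$$\mathrm{MST}(Y)\le(\mathrm{OPT}-L)+\tfrac{1+\varepsilon}2L+\sum_{x\in Z}b_x.$$
Adding $\tau(Y)/2$ proves the lemma. ∎

**Proof of Theorem (b).** Take $\delta=\varepsilon^2/600$ and output the shorter of $C_1$ and $C_2$. Average (4) and Lemma 5 with weights $\frac{1-\varepsilon}{1+\varepsilon}$ and $\frac{2\varepsilon}{1+\varepsilon}$. The terms in $L$ cancel, leaving
$$\min\{d(C_1),d(C_2)\}\le\Big(1+\varepsilon-\frac{\varepsilon^2}{1+\varepsilon}+500\,\delta\Big)\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT},$$
because $\frac1{1+\varepsilon}\ge\frac67>\frac56$. The running time is $2^{2^{O(\log^2(h(\varepsilon)/\varepsilon))}}n^{O(1)}$. ∎
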